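\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\house}[1]{|#1|_{*}}
\newcommand{\udens}{\overline{\operatorname{dens}}}
\DeclareMathOperator{\li}{li}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
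\renewcommand{\Im}{\operatorname{Im}}

\title[Prime number races without linear independence]{Persistent ties in prime number races and a P\'olya--Carlson theorem for Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove unconditionally that, for every $\delta>0$, the mean of $|\psi(u)-u|$ over $[x,(1+\delta)x]$ is at least of order $\sqrt x$ for almost all $x$ in logarithmic density. The corresponding bound holds for $\pi-\li$ and for every race between two residue classes. Thus the set of $x$ for which a race stays tied to within $o(\sqrt x/\log x)$ throughout such an interval has logarithmic density zero. Under the generalized Riemann hypothesis alone, we show that the support of the Rubinstein--Sarnak distribution has no isolated points. No linear independence of zeros is assumed. It is replaced by a small ball estimate which rests on the integrality of the multiplicities. The same estimate extends the P\'olya--Carlson theorem to general Dirichlet series.
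\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Comparative prime number theory studies the size and the sign of differences such as $\pi(x)-\li(x)$ and $\pi(x;q,a_1)-\pi(x;q,a_2)$. Under the generalized Riemann hypothesis (GRH) these are governed by trigonometric series in $\log x$, the model case being
\begin{equation}\label{eq:model}
\frac{\psi(e^y)-e^y}{e^{y/2}}\sim-\sum_{\gamma}\frac{e^{i\gamma y}}{\frac12+i\gamma},
\end{equation}
where $\gamma$ runs over the ordinates of the zeros of $\zeta$. Wintner \cite{Wintner}, and Rubinstein and Sarnak \cite{RS}, deduced that the normalized differences have a limiting distribution $\mu$. This distribution depends on the rational linear relations among the ordinates, about which very little is known. It has not even been excluded that all ordinates are rational \cite[Problem 1]{List}.

A basic problem is to rule out \emph{ties}. Can the two sides of a race agree to within $o(\sqrt x/\log x)$ for a positive proportion of the time? Under GRH, a negative answer implies that Chebyshev's bias has a logarithmic density. Rubinstein and Sarnak obtained this answer from GRH and the linear independence of the non-negative ordinates. Martin and Ng \cite{MN} and Devin \cite{Devin} weakened the second hypothesis considerably, but some independence is still needed in their arguments. Hayani \cite{Hayani} avoids it by weighting the primes by $p^{-1/2}$, so that the bias dominates the oscillation. The unconditional problem, for exact ties, was raised by Pomerance \cite[Problem 13]{List}.

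In this article we settle, unconditionally, the version of the problem in which the tie lasts throughout an interval $[x,(1+\delta)x]$, with $\delta>0$ arbitrarily small. This amounts to a lower bound for local mean values. Such bounds are classical when $\delta=1$. Improving on work of Pintz, Stechkin and Popov \cite{SP} proved that
\begin{equation}\label{eq:SP}
\int_x^{2x}|\psi(u)-u|\dd u>\frac{x^{3/2}}{200}
\end{equation}
for large $x$; see Brent, Platt and Trudgian \cite{BPT} for the history and for sharper constants. Under the Riemann hypothesis the exponent is optimal, by a theorem of Cram\'er \cite{Cramer}.

The proof of \eqref{eq:SP} integrates \eqref{eq:model} against a test function for which the first zero outweighs all the others together. A test function supported on a very short interval cannot separate the zeros in this way. Moreover, there are non-trivial series with the frequencies of \eqref{eq:model}, and with coefficients no larger, which vanish on an interval. Information on the size of the coefficients is therefore not enough. We use instead that multiplicities of zeros are integers.

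\subsection{Main results}\label{sec:main}

Let $q\ge1$. A \emph{weight} is a $q$-periodic function $a:\ZZ\to\ZZ$ which vanishes when $(n,q)>1$ and is not identically zero. Put $\bar a=\varphi(q)^{-1}\sum_{n\bmod q}a(n)$ and
\begin{gather*}
\Delta_\psi(x)=\sum_{n\le x}a(n)\Lambda(n)-\bar a x,\qquad
\Delta_\theta(x)=\sum_{p\le x}a(p)\log p-\bar a x,\\
\Delta_\pi(x)=\log x\,\Big(\sum_{p\le x}a(p)-\bar a\li(x)\Big).
\end{gather*}
The choice $q=1$, $a=1$ gives the error terms in the prime number theorem. The difference of the indicators of two reduced classes gives a two-way race. We write $\udens$ for upper logarithmic density.

\begin{thm}\label{thm:mean}
Let $a$ be a weight, let $\Delta$ be one of $\Delta_\psi,\Delta_\theta,\Delta_\pi$, and let $\delta>0$. Then, unconditionally,
\begin{equation*}
\lim_{\eta\downarrow0}\ \udens\Big\{x\ge2:\ \int_x^{(1+\delta)x}|\Delta(u)|\dd u\le\eta\,x^{3/2}\Big\}=0 .
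\end{equation*}
\end{thm}

Under GRH the integral is $O(x^{3/2})$ for all $x$, so the theorem gives its true order for almost all $x$. The following is an immediate consequence.

\begin{cor}\label{cor:ties}
Let $a_1,a_2$ be distinct reduced classes modulo $q$, let $\delta>0$, and let $F(u)=o(\sqrt u/\log u)$. Then the set of $x$ such that
\begin{equation*}
|\pi(u;q,a_1)-\pi(u;q,a_2)|\le F(u)\qquad\text{for all }u\in[x,(1+\delta)x]
\end{equation*}
has logarithmic density zero. The same holds for $\pi(u)-\li(u)$.
\end{cor}

To our knowledge, for small $\delta$ these statements were known only under GRH combined with an independence hypothesis, as consequences of \cite{RS,MN,Devin}. The same applies to the first assertion of our next result.

\begin{thm}\label{thm:support}
Assume GRH for the characters modulo $q$. Let $\Delta$ be as in Theorem \ref{thm:mean}, and let $\mu$ be the limiting logarithmic distribution of $\Delta(x)/\sqrt x$. Then the support of $\mu$ has no isolated points. More precisely, if $\mu(\{c\})=p_0>0$, then
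\begin{equation*}
\limsup_{\varrho\downarrow0}\ \varrho^{-136\varphi(q)/p_0}\,\mu\big(\{u:0<|u-c|<\varrho\}\big)=\infty .
\end{equation*}
\end{thm}

\begin{rem}
We do not prove that $\mu$ has no atoms. The existence of the logarithmic density under GRH alone, and Pomerance's question, thus remain open. Theorem \ref{thm:mean} leaves the possibility of ties of positive density which are interrupted within almost every interval $[x,(1+\delta)x]$. Its proof gives no rate of convergence in $\eta$.
\end{rem}

The mechanism behind these results is not specific to primes. P\'olya \cite{Polya} and Carlson \cite{Carlson} showed that a power series with integer coefficients which converges in the unit disc is either rational or has the unit circle as a natural boundary. For general Dirichlet series this is false, see Example \ref{ex:lattice}. It becomes true for almost every vertical limit function, in the sense of Helson \cite{Helson}.

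\begin{thm}\label{thm:PC}
Let $0\le\lambda_1<\lambda_2<\cdots\to\infty$ and $m_n\in\ZZ$. Suppose that $f(s)=\sum_n m_ne^{-\lambda_ns}$ converges absolutely for $\Re s>0$. Then either $f$ is a quotient of two finite sums $\sum_j c_je^{-u_js}$ with $u_j\in\RR$, or
\begin{equation*}
f_\omega(s)=\sum_n m_n\,\omega(\lambda_n)\,e^{-\lambda_ns}
\end{equation*}
has the line $\Re s=0$ as a natural boundary for Haar-almost every character $\omega$ of the discrete group $\RR$.
\end{thm}

For $\lambda_n=n$ the characters act by rotations, and one recovers the classical theorem. For rationally independent $\lambda_n$ the phases $\omega(\lambda_n)$ are independent, which is the familiar setting of random series. Theorem \ref{thm:PC} allows arbitrary relations among the frequencies.

\subsection{Structure of the paper}
Section \ref{sec:background} collects the facts on characters and explicit formulas that we need. Section \ref{sec:smallball} contains the main estimate and the proof of Theorem \ref{thm:PC}. In Section \ref{sec:process} we apply the estimate to the stationary process attached to a race, and show that this process is almost never flat. Theorems \ref{thm:mean} and \ref{thm:support} are deduced in Section \ref{sec:applications}. Two auxiliary lemmas of a standard kind are proved in the appendices.

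\subsection{Notation}
For a measurable $\mathcal X\subset[2,\infty)$ we set
\begin{equation*}
\udens\,\mathcal X=\limsup_{Y\to\infty}\frac1Y\big|\{y\in[0,Y]:e^y\in\mathcal X\}\big|.
\end{equation*}
The symbol $|\cdot|$ denotes Lebesgue measure or cardinality, according to the context. For an algebraic number $z$, we write $\house z$ for the largest modulus of its conjugates. If $Q:\RR\to\CC$ has finite support and $m:\RR\to\CC$, then $(Q*m)(t)=\sum_uQ(u)m(t-u)$. For a compactly supported function $g$ we put $\tilde g(s)=\int g(v)e^{sv}\dd v$. Implied constants may depend on the weight $a$ and on $\delta$.

\section{Random characters and explicit formulas}\label{sec:background}

\subsection{Random characters}
Let $\Omega$ be the compact group of all homomorphisms $\omega$ from $\RR$ to the unit circle, continuous or not. Let $\PP$ be its Haar probability measure. Every random variable below is a Borel function of countably many values $\omega(\lambda)$. We have
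\begin{equation}\label{eq:orth}
\EE\big[\omega(\lambda)\overline{\omega(\lambda')}\big]=\mathbf 1_{\lambda=\lambda'} .
\end{equation}
For $y\in\RR$ let $e_y\in\Omega$ be the character $\lambda\mapsto e^{i\lambda y}$. The map $\omega\mapsto\omega e_y$ preserves $\PP$. If $F$ is a continuous function of finitely many values $\omega(\lambda)$, then the Kronecker--Weyl theorem states that
\begin{equation}\label{eq:KW}
\lim_{Y\to\infty}\frac1Y\int_0^YF(e_y)\dd y=\EE F .
\end{equation}

\subsection{Explicit formulas}\label{sec:explicit}
Our theorems are unchanged if $a$ is multiplied by $\varphi(q)$. We therefore assume from now on that $a=\sum_{\chi\bmod q}c_\chi\chi$ with $c_\chi\in\ZZ[e^{2\pi i/\varphi(q)}]$. For $0<\Re\rho<1$ define
\begin{equation*}
\nu(\rho)=\sum_{\chi\bmod q}c_\chi\ord_{s=\rho}L(s,\chi).
\end{equation*}
These numbers are algebraic integers in a field of degree at most $\varphi(q)$. The functional equation gives $\nu(1-\bar\rho)=\nu(\rho)$, and the usual bound for the number of zeros \cite[Ch.~10]{MV} gives
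\begin{equation}\label{eq:count}
\sum_{T\le|\Im\rho|\le T+1}\house{\nu(\rho)}\ll\log(T+2),\qquad T\ge0 .
\end{equation}

We use two forms of the explicit formula, see \cite[Ch.~12]{MV}. The first is that for $x,T\ge2$,
\begin{equation}\label{eq:trunc}
\Delta_\psi(x)=-\sum_{|\Im\rho|\le T}\nu(\rho)\frac{x^\rho}{\rho}+O\Big(\log x+\frac xT\log^2(xT)\Big).
\end{equation}
For the second, let $\chi^*$ be the primitive character inducing $\chi$, and let $a^*=\sum c_\chi\chi^*$. Then $a^*(n)=a(n)$ when $(n,q)=1$, and for $g\in C_c^\infty(0,\infty)$,
\begin{equation}\label{eq:smooth}
\sum_na^*(n)\Lambda(n)g(\log n)=\bar a\,\tilde g(1)-\sum_\rho\nu(\rho)\tilde g(\rho)-\int_0^\infty g(v)\Xi(v)\dd v .
\end{equation}
Here $\Xi(v)=\sum_{k\ge0}\xi_ke^{-kv}$, with bounded coefficients $\xi_k$, accounts for the trivial zeros.

\section{Small ball estimates for sums with integer coefficients}\label{sec:smallball}

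In this section $\cO\subset\CC$ is the ring of integers of a number field of degree $d$. We fix a function $m:\RR\to\cO$ whose support meets every bounded interval in a finite set, and we put
\begin{equation*}
N(K)=2+\sum_{0<\lambda\le2K}\house{m(\lambda)},\qquad K>0 .
\end{equation*}

\subsection{A non-determinism condition}
Our hypothesis is that the values of $m$ cannot be predicted from earlier values by a linear recurrence. The recurrence may have arbitrary real shifts and any number of terms.

\begin{defn}
We call $m$ \emph{deterministic at scale $K$} if there is a non-zero $Q:\RR\to\CC$, with finite support contained in $[0,K/2]$, such that $Q*m=0$ on $[K,2K]$. Otherwise $m$ is \emph{non-deterministic at scale $K$}. We call $m$ \emph{recurrent} if there is a non-zero finitely supported $Q$ such that $(Q*m)(t)=0$ for all sufficiently large $t$.
\end{defn}

The next lemma is an analogue of Kronecker's rationality criterion.

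\begin{lem}\label{lem:Kron}
If $m$ is not recurrent, then it is non-deterministic at arbitrarily large scales.
\end{lem}

\begin{proof}
Suppose that $m$ is deterministic at every scale $K\ge K_0$. Let $Q$ be a witness at scale $K_0$, and put $g=Q*m$. We show that $g=0$ on $[K_0,\infty)$.

If not, let $\lambda_0$ be the least point of $\supp g$ in $[K_0,\infty)$. Then $\lambda_0>2K_0$. Put $K=2\lambda_0/3$, so that $K>K_0$. Let $Q'$ be a witness at scale $K$, and let $u_0=\min\supp Q'$. If $u\in\supp Q'$ and $u>u_0$, then $\lambda_0+u_0-u\in[K,\lambda_0)$, where $g$ vanishes. Hence
\begin{equation*}
(Q'*g)(\lambda_0+u_0)=Q'(u_0)g(\lambda_0)\ne0 .
\end{equation*}
On the other hand $Q'*g=Q*(Q'*m)$. For every $u\in\supp Q$ the point $\lambda_0+u_0-u$ lies in $[K,2K]$, where $Q'*m$ vanishes. Thus $(Q'*g)(\lambda_0+u_0)=0$, a contradiction.
\end{proof}

\subsection{The small ball estimate}
A \emph{window at scale $K$} is a continuous function $w:\RR\to[0,1]$ which is supported in $[0,K/2]$ and equals $1$ on $[K/8,3K/8]$. For such a function let
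\begin{equation*}
S_w(\omega)=\sup_{t\in[K,2K]}\Big|\sum_\lambda m(\lambda)\,\omega(\lambda)\,w(t-\lambda)\Big| .
\end{equation*}

\begin{prop}\label{prop:smallball}
Suppose that $m$ is non-deterministic at scale $K$, and let $w$ be a window at that scale. Then for $0<\varepsilon<1$,
\begin{equation*}
\PP(S_w\le\varepsilon)\le\frac{4d\log N(K)}{\log(1/\varepsilon)}+4\varepsilon .
\end{equation*}
\end{prop}

The bound does not depend on the relations among the frequencies. The use of integer determinants goes back to the proofs of the P\'olya--Carlson theorem. The count of small singular values in Step 1 is L\"uck's argument \cite{Luck}, which was combined with F{\o}lner sets by Dodziuk and Mathai \cite{DM}.

\begin{proof}
Write $N=N(K)$, $A=\{S_w\le\varepsilon\}$ and $Z=\supp m\cap[K/2,2K]$. The set $Z$ is finite, and it is non-empty by non-determinism.

\emph{Step 1: there are few small singular values.}
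Let $U\subset[0,K/2]$ be finite and non-empty. Put $V=(U+Z)\cap[K,2K]$, and consider the matrix
\begin{equation*}
M=\big(m(t-u)\big)_{t\in V,\,u\in U}.
\end{equation*}
If $Q$ is supported in $U$, then $Q*m$ equals $MQ$ on $V$ and vanishes on $[K,2K]\setminus V$. By non-determinism, $M$ is therefore injective. So it has a non-zero minor $D\in\cO$ of size $|U|$.

Every row and column of every conjugate of $M$ has $\ell^1$ norm at most $N$. Hence the operator norm of $M$ is at most $N$, and every conjugate of $D$ has modulus at most $N^{|U|}$. The field norm of $D$ is a non-zero rational integer, so $|D|\ge N^{-(d-1)|U|}$. By the Cauchy--Binet formula, the product of the $|U|$ singular values of $M$ is at least $|D|$. If exactly $n$ of them are at most $\sqrt\varepsilon$, it follows that $\varepsilon^{n/2}N^{|U|}\ge N^{-(d-1)|U|}$. Thus
\begin{equation}\label{eq:Luck}
n\le\frac{2d\log N}{\log(1/\varepsilon)}\,|U| .
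\end{equation}

\emph{Step 2: test vectors.}
Let $\Pi$ be the orthogonal projection of $\CC^U$ onto the span of the right singular vectors belonging to these $n$ singular values. Every $v\in\CC^U$ satisfies
\begin{equation*}
\|v\|^2\le\|\Pi v\|^2+\varepsilon^{-1}\|Mv\|^2 .
\end{equation*}
We apply this to $v_\omega(u)=w(u)\overline{\omega(u)}$ and integrate over $A$. By \eqref{eq:orth},
\begin{equation*}
\EE\|\Pi v_\omega\|^2=\sum_{u\in U}w(u)^2\,\Pi_{uu}\le n .
\end{equation*}
Together with \eqref{eq:Luck} this gives
\begin{equation}\label{eq:step2}
\PP(A)\sum_{u\in U}w(u)^2\le\frac{2d\log N}{\log(1/\varepsilon)}\,|U|+\varepsilon^{-1}\,\EE\big[\mathbf 1_A\|Mv_\omega\|^2\big].
\end{equation}

\emph{Step 3: the choice of $U$.}
For a finite set $F\subset\RR$ let
\begin{equation*}
F^\circ=\{t:t-Z\subset F\},\qquad \partial F=(F+Z)\setminus F^\circ .
\end{equation*}
Note that $|F^\circ|\le|F|$. Fix $\vartheta>0$. The group generated by $Z$ is free abelian of finite rank, so a large box $F$ in this group satisfies $|\partial F|\le\vartheta|F|$. For $\tau\in\RR$ we take $U=(\tau+F)\cap[0,K/2]$.

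Let $t\in V$. Then $t\in\tau+F^\circ$ or $t\in\tau+\partial F$. In the first case, every $\lambda$ with $m(\lambda)w(t-\lambda)\ne0$ lies in $Z$ and satisfies $t-\lambda\in U$. Therefore
\begin{equation*}
(Mv_\omega)(t)=\overline{\omega(t)}\sum_\lambda m(\lambda)\,\omega(\lambda)\,w(t-\lambda),
\end{equation*}
which has modulus at most $\varepsilon$ for $\omega\in A$. In the second case we use the bound $|(Mv_\omega)(t)|\le N$. Thus \eqref{eq:step2} yields
\begin{multline*}
\PP(A)\,\big|(\tau+F)\cap[K/8,3K/8]\big|\le\frac{2d\log N}{\log(1/\varepsilon)}\,\big|(\tau+F)\cap[0,K/2]\big|\\
+\varepsilon\,\big|(\tau+F^\circ)\cap[K,2K]\big|+\varepsilon^{-1}N^2\,\big|(\tau+\partial F)\cap[K,2K]\big| .
\end{multline*}
This holds trivially when $U$ is empty, and hence for every $\tau$.

For a finite set $F'$ and an interval $I$ one has $\int_\RR|(\tau+F')\cap I|\dd\tau=|F'|\,|I|$. We integrate the last inequality in $\tau$ and divide by $|F|K/4$, obtaining
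\begin{equation*}
\PP(A)\le\frac{4d\log N}{\log(1/\varepsilon)}+4\varepsilon+4\varepsilon^{-1}N^2\vartheta .
\end{equation*}
It remains to let $\vartheta\to0$.
\end{proof}

\subsection{Natural boundaries}
Analytic continuation makes $S_w$ exponentially small, provided that $w$ is a cutoff function of Ehrenpreis type (see \cite[\S1.3--1.4]{Hor}).

\begin{proof}[Proof of Theorem \ref{thm:PC}]
Put $m(\lambda_n)=m_n$, and $m=0$ elsewhere. Then $d=1$, and absolute convergence gives $\log N(K)=o(K)$. If $m$ is recurrent, then $Q*m$ has finite support for some finitely supported $Q\neq0$, and
\begin{equation*}
f(s)\sum_uQ(u)e^{-us}=\sum_t(Q*m)(t)e^{-ts}.
\end{equation*}
This is the first alternative. Suppose from now on that $m$ is not recurrent.

For $y_0\in\RR$ and $r,C>0$, let $A$ be the set of $\omega$ for which $f_\omega$ extends holomorphically to the disc $|s-iy_0|<2r$, with modulus at most $C$ there. This set is closed by Montel's theorem. It suffices to show that $\PP(A)=0$, since we may then take the union over rational $y_0,r,C$. As $f_\omega(s+iy_0)=f_{\omega e_{-y_0}}(s)$, we may assume that $y_0=0$.

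Let $K$ be so large that $n=\lfloor rK/(16e)\rfloor\ge2$. Let $w$ be the convolution of $\mathbf 1_{[K/16,7K/16]}$ with $n$ copies of the uniform probability density on $[-K/(16n),K/(16n)]$. This is a window at scale $K$, and
\begin{equation*}
\|w^{(n)}\|_\infty\le(16n/K)^n\le(r/e)^n .
\end{equation*}
Put $\sigma=r/(64e)$ and $W_t(s)=\int w(u)e^{s(t-u)}\dd u$. By Fourier inversion,
\begin{equation*}
\sum_\lambda m(\lambda)\,\omega(\lambda)\,w(t-\lambda)=\frac1{2\pi i}\int_{\Re s=\sigma}f_\omega(s)W_t(s)\dd s .
\end{equation*}
Let $\omega\in A$ and $t\in[K,2K]$. We replace the segment from $\sigma-ir$ to $\sigma+ir$ by the other three sides of the rectangle with vertices $\sigma\pm ir$ and $-r\pm ir$. On the new contour, $f_\omega$ is bounded uniformly in $\omega\in A$.

On the support of $w$ we have $K/2\le t-u\le2K$. Hence $|W_t(s)|\le Ke^{-rK/2}$ on the side $\Re s=-r$. On the rest of the contour $|s|\ge r$ and $\Re s\le\sigma$, and $n$ integrations by parts give
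\begin{equation*}
|W_t(s)|\le Ke^{2\sigma K}e^{-n}(r/|s|)^n\le eK\,e^{-rK/(32e)}(r/|s|)^2 .
\end{equation*}
Since $32e<100$, we conclude that $S_w\le e^{-rK/100}$ on $A$ for all large $K$. Lemma \ref{lem:Kron} and Proposition \ref{prop:smallball} now show that
\begin{equation*}
\PP(A)\le\frac{400\log N(K)}{rK}+4e^{-rK/100}
\end{equation*}
for arbitrarily large $K$. Therefore $\PP(A)=0$.
\end{proof}

\begin{ex}\label{ex:lattice}
The exceptional set of characters cannot be omitted. By Poisson summation,
\begin{equation*}
\sum_{k\in\ZZ^2}e^{-s|k|}=2\pi s\sum_{k\in\ZZ^2}\big(s^2+4\pi^2|k|^2\big)^{-3/2}.
\end{equation*}
This series has integer coefficients and continues across the imaginary axis outside a discrete set. It has branch points, so it is not a quotient of finite exponential sums.
\end{ex}

\section{The limit process of a prime number race}\label{sec:process}

We return to the setting of Section \ref{sec:explicit}. Throughout this section we assume that
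\begin{equation}\label{eq:R}
\nu(\rho)=0\qquad\text{whenever }\Re\rho\ne\tfrac12 ,\tag{R}
\end{equation}
which holds under GRH. We put $m(\gamma)=\nu(\frac12+i\gamma)$. This function satisfies the assumptions of Section \ref{sec:smallball} with $d\le\varphi(q)$. By \eqref{eq:count}, $N(K)\ll K\log K$ for $K\ge2$.

\subsection{Construction of the process}
Define
\begin{equation*}
X^T(\omega)=-\sum_{|\gamma|\le T}\frac{m(\gamma)\,\omega(\gamma)}{\frac12+i\gamma}.
\end{equation*}
This is real, because $m(-\gamma)=\overline{m(\gamma)}$. By \eqref{eq:orth} and \eqref{eq:count}, $X^T$ converges in $L^2(\PP)$ as $T\to\infty$. We fix a version $X$ of the limit, and set $X_y(\omega)=X(\omega e_y)$ and $X_y^T(\omega)=X^T(\omega e_y)$. The process $(X_y)_{y\in\RR}$ is jointly measurable and stationary. For $0<\ell\le\frac12$ it satisfies
\begin{equation}\label{eq:incr}
\sup_{|y|\le\ell}\EE|X_y-X_0|^2\le\sum_\gamma\frac{|m(\gamma)|^2\min(4,\gamma^2\ell^2)}{\frac14+\gamma^2}\ll\ell\log^2(1/\ell).
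\end{equation}

Let $E(y)=e^{-y/2}\Delta(e^y)$. Put $b=0$ if $\Delta=\Delta_\psi$, and $b=\varphi(q)^{-1}\sum_{n\bmod q}a(n^2)$ otherwise. The following approximation is essentially that of \cite{Cramer,RS}. We prove it under \eqref{eq:R} in Appendix \ref{app:approx}.

\begin{lem}\label{lem:approx}
For $T\ge2$,
\begin{equation*}
\limsup_{Y\to\infty}\int_Y^{Y+1}\big|E(y)+b-X^T(e_y)\big|^2\dd y\ll\frac{\log^2T}{T}.
\end{equation*}
\end{lem}

Together with \eqref{eq:KW}, this shows that $E$ has a limiting distribution $\mu$, equal to the law of $X-b$.

\subsection{Non-determinism of the zeros}
The zeros satisfy no linear recurrence, because they resonate with too many primes. This resonance was observed by Landau \cite{Landau}.

\begin{lem}\label{lem:nonrec}
The function $m$ is not recurrent.
\end{lem}

\begin{proof}
Suppose that $Q\ne0$ has finite support and that $Q*m$ vanishes on $[t_0,\infty)$. Let $p$ be a prime with $a(p)\ne0$. Choose $g_0\in C_c^\infty(0,\infty)$ with $g_0(\log p)=1$ and $g_0(\log n)=0$ for all other positive integers $n$. We apply \eqref{eq:smooth} to $g(v)=g_0(v)e^{-(1/2+i\tau)v}$. The first and last terms on the right tend to zero as $\tau\to\infty$, by the Riemann--Lebesgue lemma. Thus
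\begin{equation*}
H(\tau):=\sum_\gamma m(\gamma)\,\tilde g_0\big(i(\gamma-\tau)\big)=-\frac{a(p)\log p}{p^{1/2+i\tau}}+o(1).
\end{equation*}
Forming the combination $\sum_uQ(u)H(\tau-u)$, we find that
\begin{equation*}
\sum_t(Q*m)(t)\,\tilde g_0\big(i(t-\tau)\big)=-\frac{a(p)\log p}{p^{1/2+i\tau}}\sum_uQ(u)p^{iu}+o(1).
\end{equation*}
Only $t<t_0$ contribute to the left side. It therefore tends to zero, by \eqref{eq:count} and the rapid decay of $\tilde g_0$ on the imaginary axis.

It follows that $z\mapsto\sum_uQ(u)e^{iuz}$ vanishes at $z=\log p$ whenever $a(p)\neq0$. By the prime number theorem in arithmetic progressions, this gives $\gg e^Y/Y$ zeros in $[0,Y]$ for large $Y$. But a non-zero entire function of exponential type has only $O(Y)$ zeros there, by Jensen's formula.
\end{proof}

\subsection{The process is almost never flat}
We now transfer Proposition \ref{prop:smallball} from sums over zeros to the paths of $X$.

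\begin{prop}\label{prop:flat}
There is a sequence $r_j\downarrow0$ such that for every $c\in\RR$ and every $B\ge9$,
\begin{equation*}
\limsup_{j\to\infty}\PP\Big(\int_{-r_j}^{r_j}|X_y-c|\dd y\le r_j^B\Big)\le\frac{16\varphi(q)}{B}.
\end{equation*}
\end{prop}

\begin{proof}
By Lemmas \ref{lem:Kron} and \ref{lem:nonrec}, $m$ is non-deterministic along a sequence of scales $K_j\uparrow\infty$. Put $r_j=K_j^{-1/2}$. We drop the index $j$ and assume that $K\ge2$.

Fix a smooth window $w_0$ at scale $1$, and let $w(u)=w_0(u/K)$. For $t\in[K,2K]$ define
\begin{equation*}
k_t(y)=-\frac1{2\pi}\int_\RR\big(\tfrac12+i\lambda\big)w(t-\lambda)e^{-i\lambda y}\dd\lambda .
\end{equation*}
The function $\lambda\mapsto(\frac12+i\lambda)w(t-\lambda)$ is supported in $[K/2,2K]$, and its $n$-th derivative is $O_n(K^{1-n})$. Hence
\begin{equation}\label{eq:kernel}
\int_\RR k_t(y)\dd y=0,\qquad |k_t(y)|\ll_nK^2(1+K|y|)^{-n}\quad\text{for every }n\ge0 .
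\end{equation}
For $T\ge2K$, Fourier inversion gives
\begin{equation}\label{eq:pairing}
\sum_\gamma m(\gamma)\,\omega(\gamma)\,w(t-\gamma)=\int_\RR\big(X_y^T(\omega)-c\big)k_t(y)\dd y .
\end{equation}
By stationarity, $\EE\int|X_y-X^T_y|(1+y^2)^{-1}\dd y\to0$ as $T\to\infty$. Passing to a subsequence, we see that almost surely \eqref{eq:pairing} holds with $X_y$ in place of $X^T_y$, for all $t$ at once.

Let $R=\int|X_y-c|(1+y^2)^{-1}\dd y$, which is finite almost surely. For $|y|\ge r$ we have $1+y^2\le2Ky^2$ and $K|y|\ge K^{1/2}$. So \eqref{eq:kernel} with $n\ge2B+4$ gives $(1+y^2)|k_t(y)|\ll_BK^{-B}$ in this range. It follows that almost surely
\begin{equation*}
S_w\ll_BK^2\int_{-r}^r|X_y-c|\dd y+K^{-B}R .
\end{equation*}
Suppose that the integral is at most $r^B$ and that $R\le K$. Then $S_w\ll_BK^{2-B/2}$. Since $B>8$, this implies $S_w\le K^{-B/4}$ once $K$ is large. By Proposition \ref{prop:smallball}, the probability in the statement is then at most
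\begin{equation*}
\PP(R>K)+\frac{16d\log N(K)}{B\log K}+4K^{-B/4}.
\end{equation*}
The result follows from $N(K)\ll K\log K$ and $d\le\varphi(q)$.
\end{proof}

\section{Mean values, ties and the limiting distribution}\label{sec:applications}

We first deal with zeros off the critical line. They are sparse enough that a test function with short support can isolate one of them. For $\psi(u)-u$ on $[x,2x]$, this case was treated in \cite{SP}.

\begin{lem}\label{lem:test}
Let $h>0$ and $\frac12<\sigma<\Re\rho_0$. There is $g_0\in C_c^\infty(0,h)$ such that $\tilde g_0(\rho_0)\ne0$, and $\tilde g_0(\rho)=0$ for every zero $\rho\ne\rho_0$ of $\prod_{\chi\bmod q}L(s,\chi)$ with $\Re\rho\ge\sigma$.
\end{lem}

\begin{proof}
See Appendix \ref{app:test}.
\end{proof}

\begin{prop}\label{prop:off}
Suppose that $\nu(\rho_0)\ne0$ and $\beta_0=\Re\rho_0>\frac12$. Then for each choice of $\Delta$, every $\delta>0$ and all large $x$,
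\begin{equation*}
\int_x^{(1+\delta)x}|\Delta(u)|\dd u\gg_{\rho_0}x^{1+\beta_0}.
\end{equation*}
\end{prop}

\begin{proof}
Put $h=\log(1+\delta)$ and $x=e^y$. Fix $\sigma\in(\frac12,\beta_0)$, and take $g_0$ from Lemma \ref{lem:test}. We apply \eqref{eq:smooth} to $g(v)=g_0(v-y)$, for which $\tilde g(s)=x^s\tilde g_0(s)$. Powers of primes dividing $q$ contribute $O(1)$, and proper prime powers contribute $O(\sqrt x)$. Hence for $\Delta=\Delta_\psi$ and for $\Delta=\Delta_\theta$,
\begin{equation}\label{eq:off}
\int g_0(\log u-y)\dd\Delta(u)=-\nu(\rho_0)\tilde g_0(\rho_0)x^{\rho_0}+O(x^\sigma).
\end{equation}
Integration by parts shows that the left side equals $-\int_0^h\Delta(xe^v)g_0'(v)\dd v$. Moreover $\dd\Delta_\theta(u)=\log u\dd(\Delta_\pi(u)/\log u)$, so for $\Delta=\Delta_\theta$ it also equals
\begin{equation*}
-\int_0^h\Delta_\pi(xe^v)\Big(g_0'(v)+\frac{g_0(v)}{y+v}\Big)\dd v .
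\end{equation*}
In all three cases \eqref{eq:off} gives $\int_0^h|\Delta(xe^v)|\dd v\gg x^{\beta_0}$ for large $x$. The substitution $u=xe^v$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mean}]
If \eqref{eq:R} fails, then the symmetry $\nu(1-\bar\rho)=\nu(\rho)$ provides a zero $\rho_0$ as in Proposition \ref{prop:off}. The set in the theorem is then bounded for every $\eta$. We may therefore assume \eqref{eq:R}.

Let $h=\log(1+\delta)$, and define
\begin{equation*}
I(y)=\int_0^h|E(y+v)|\dd v,\qquad J^T=\int_0^h|X_v^T-b|\dd v,\qquad J=\int_0^h|X_v-b|\dd v .
\end{equation*}
With $x=e^y$, the integral in the theorem is at least $x^{3/2}I(y)$. So it suffices to bound the upper density of $\{y:I(y)\le\eta\}$.

Fix $\eta>0$ and let $T$ be large. By Lemma \ref{lem:approx} and the Cauchy--Schwarz inequality, $|I(y)-J^T(e_y)|\le\eta$ for all large $y$. The function $J^T$ is continuous and depends on finitely many values of $\omega$. By \eqref{eq:KW}, the upper density is therefore at most $\PP(J^T\le2\eta)$. Since $J^T\to J$ in $L^1(\PP)$, it is at most $\PP(J\le3\eta)$. This tends to $\PP(J=0)$ as $\eta\downarrow0$.

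By stationarity, $\PP(J=0)$ is the probability that $X_y=b$ for almost every $y\in[-h/2,h/2]$. Proposition \ref{prop:flat} bounds it by $16\varphi(q)/B$ for every $B\ge9$. Hence $\PP(J=0)=0$.
\end{proof}

For Theorem \ref{thm:support} we show that a path which starts at an isolated value is unlikely to leave it quickly, and is therefore flat.

\begin{proof}[Proof of Theorem \ref{thm:support}]
An isolated point of the support is an atom with a punctured neighbourhood of measure zero. So it is enough to prove the second assertion.

Put $B=17\varphi(q)/p_0$ and $c'=c+b$. Then $\PP(X_0=c')=p_0$. If the assertion fails, then for small $\varrho$,
\begin{equation}\label{eq:thin}
\PP\big(0<|X_0-c'|<\varrho\big)\ll\varrho^{8B}.
\end{equation}
For small $r>0$ let $\ell=r^{2B}$, $\varrho=r^{1/4}$ and $n=\lceil r/\ell\rceil$. We claim that each of the following events has probability tending to $1$ as $r\to0$:
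\begin{enumerate}
\item[(i)] $|X_{(k+1)\ell}-X_{k\ell}|<\varrho$ for all $-n\le k<n$;
\item[(ii)] there is no $k$ with $|k|\le n$ and $0<|X_{k\ell}-c'|<\varrho$;
\item[(iii)] $\sum_{k=-n}^{n-1}\int_{k\ell}^{(k+1)\ell}|X_y-X_{k\ell}|\dd y\le r^B$.
\end{enumerate}
By \eqref{eq:incr} and Chebyshev's inequality, (i) fails with probability
\begin{equation*}
\ll n\varrho^{-2}\ell\log^2(1/\ell)\ll r^{1/2}\log^2(1/\ell).
\end{equation*}
By \eqref{eq:thin}, (ii) fails with probability $\ll n\varrho^{8B}\ll r$. By \eqref{eq:incr} again, the sum in (iii) has expectation $\ll r\ell^{1/2}\log(1/\ell)=r^{B+1}\log(1/\ell)$, and Markov's inequality applies. This proves the claim.

Suppose that $X_0=c'$ and that (i)--(iii) hold. Starting from $k=0$, properties (i) and (ii) show inductively that $X_{k\ell}=c'$ for all $|k|\le n$. Then (iii) gives $\int_{-r}^r|X_y-c'|\dd y\le r^B$. Taking $r=r_j$ in Proposition \ref{prop:flat}, we obtain
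\begin{equation*}
p_0\le\frac{16\varphi(q)}{B}=\frac{16}{17}\,p_0 ,
\end{equation*}
a contradiction.
\end{proof}

\appendix

\section{Approximation in mean square}\label{app:approx}

\begin{proof}[Proof of Lemma \ref{lem:approx}]
Majorize the indicator of $[Y,Y+1]$ by a multiple of a translated Fej\'er kernel, with Fourier transform supported in $[-1,1]$, and expand the square. This gives, for any finite sum,
\begin{equation}\label{eq:Gallagher}
\int_Y^{Y+1}\Big|\sum_\gamma z_\gamma e^{i\gamma y}\Big|^2\dd y\ll\sum_{k\in\ZZ}\Big(\sum_{k\le\gamma<k+1}|z_\gamma|\Big)^2 .
\end{equation}

Let first $\Delta=\Delta_\psi$. We use \eqref{eq:trunc} at height $e^Y\ge T$, together with \eqref{eq:R}. For $y\in[Y,Y+1]$ we get
\begin{equation*}
E(y)-X^T(e_y)=-\sum_{T<|\gamma|\le e^Y}\frac{m(\gamma)e^{i\gamma y}}{\frac12+i\gamma}+O\big(Y^2e^{-Y/2}\big).
\end{equation*}
The lemma in this case follows from \eqref{eq:Gallagher} and \eqref{eq:count}.

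Next, the prime number theorem in arithmetic progressions gives
\begin{equation*}
\Delta_\psi(x)-\Delta_\theta(x)=\sum_{p\le\sqrt x}a(p^2)\log p+O(x^{1/3}\log x)=(b+o(1))\sqrt x .
\end{equation*}
This proves the lemma for $\Delta_\theta$. In particular $\int_k^{k+1}|\Delta_\theta(e^y)|\dd y\ll e^{k/2}$ for $k\ge0$. By partial summation,
\begin{equation*}
\frac{\Delta_\pi(x)-\Delta_\theta(x)}{\log x}=\int_2^x\frac{\Delta_\theta(u)}{u\log^2u}\dd u+O(1)\ll1+\sum_{1\le k\le\log x}\frac{e^{k/2}}{k^2}\ll\frac{\sqrt x}{\log^2x}.
\end{equation*}
Hence $\Delta_\pi(x)=\Delta_\theta(x)+o(\sqrt x)$, which gives the remaining case.
\end{proof}

\section{Test functions with prescribed zeros}\label{app:test}

We multiply a canonical product by a rapidly decaying product of the type introduced by Ingham \cite{Ingham}.

\begin{proof}[Proof of Lemma \ref{lem:test}]
Let $\mathcal Z$ be the set of zeros at which $\tilde g_0$ is required to vanish. Since $\sigma>\frac12$, the classical zero density theorem \cite[Ch.~12]{Mont} shows that $\mathcal Z$ has $O(T^{\alpha_0})$ elements with $|\Im\rho|\le T$, for some $\alpha_0<1$. Fix $\alpha_0<\alpha<\alpha'<1$ with $\alpha>0$. Then $\sum_{\rho\in\mathcal Z}|\rho|^{-\alpha}<\infty$. As $\log(1+u)\ll u^\alpha$ for $u\ge0$, the product
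\begin{equation*}
P(s)=\prod_{\rho\in\mathcal Z}(1-s/\rho)
\end{equation*}
is entire, and $|P(s)|\le\exp(C|s|^\alpha)$.

Let $\ell_k=\ell_1k^{-1/\alpha'}$, where $\ell_1$ is chosen so that $\sum_{k\ge1}\ell_k=h/4$. Put
\begin{equation*}
\Phi(s)=P(s)\prod_{k\ge1}\frac{\sinh(\ell_ks)}{\ell_ks}.
\end{equation*}
We have $|\sinh(z)/z|\le e^{|\Re z|}\min(1,1/|z|)$, and $\lfloor(\ell_1|s|/e)^{\alpha'}\rfloor$ indices $k$ satisfy $\ell_k|s|\ge e$. Since $\alpha'>\alpha$, it follows that
\begin{equation*}
|\Phi(s)|\ll\exp\big(h|\Re s|/4-c|s|^{\alpha'}\big)
\end{equation*}
for some $c>0$. By the Paley--Wiener theorem, $e^{hs/2}\Phi(s)=\tilde g_0(s)$ for a smooth function $g_0$ supported in $[h/4,3h/4]$. The function $\Phi$ vanishes on $\mathcal Z$, and its other zeros are purely imaginary. In particular $\tilde g_0(\rho_0)\ne0$.
\end{proof}

\end{document}
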